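\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mbinc}{\textsc{Maker-Breaker Incidence}}
\newcommand{\PS}{\textsf{PSPACE}}

\title{Incidence is \PS-complete on Subcubic Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \mbinc, two players take turns picking the vertices of a graph, and Maker earns a point for each edge spanned by her vertices. Computing the optimal score is easy on paths. It is known to be \PS-complete on trees, through reductions that need vertices of unbounded degree.

We show that it is \PS-complete on trees of maximum degree 3, which is the optimal bound, even if all vertices lie within distance 2 of one path. We also prove \PS-completeness on caterpillars of maximum degree 4 and on cographs. The main tool is a rescaling theorem: suitably subdivided edges reproduce a game at a quarter of its scale. Applying it a logarithmic number of times removes all large degrees.
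\end{abstract}

\section{Introduction}

\subsection{The game Incidence}

Bagan {\em et al.}~\cite{B} introduced the following scoring positional game. Left (Maker) and Right (Breaker) claim the vertices of a graph in turn. The score is the number of edges with both ends claimed by Left, who wants it large, while Right wants it small. The problem \mbinc{} asks, given a graph, a first player and an integer $s$, whether the optimal score is at least $s$.

The main theorem of~\cite{B} states that this problem is \PS-complete. The same paper solves unions of paths, and asks about trees and cographs. Hilaire, Montfort and Oijid~\cite[Corollary 24]{HMO} extended the hardness to forests, and Davies and Kutner~\cite[Theorem 3]{DK} to trees. These reductions control the order of the moves by attaching many leaves to the important vertices, so the maximum degree grows with the instance.

\subsection{Scoring games and chilling}

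Since passing never helps, the game lies in the class studied by Milnor~\cite{M}. Such a game can be turned into a normal-play game by charging a tax on each move. This is the {\em chilling} used by Berlekamp and Wolfe for Go~\cite{BW}; Johnson~\cite{J} gives a general correspondence of this kind. Chilled values can be fractions of a point, and Wolfe~\cite{W} worked with such values to prove that Go endgames are \PS-hard. Here we use them to build paths that behave like an edge worth a quarter of a point.

\subsection{Results and outline of the paper}

A tree is a {\em caterpillar} (resp.\ a {\em lobster}) if all its vertices are within distance 1 (resp.\ 2) of some path.

\begin{theorem}\label{main}
Whoever starts, \mbinc{} is \PS-complete on each of the following classes:
\begin{enumerate}
\item[(i)] lobsters of maximum degree $3$;
\item[(ii)] caterpillars of maximum degree $4$;
\item[(iii)] cographs of treedepth at most $3$.
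\end{enumerate}
\end{theorem}

Trees of maximum degree 2 are paths, so the degree in (i) is optimal unless $\mathsf P=\PS$. Item (iii) answers the question of~\cite{B} on cographs.

Section~\ref{general} sets up chilling. Section~\ref{weighted} proves hardness for short paths with large vertex weights, and deduces (iii). Section~\ref{paths} contains the rescaling theorem, which is iterated in Section~\ref{trees} to obtain (i) and (ii).

\section{General results on monotone scoring games}\label{general}

\subsection{Definitions}

A {\em game} on a finite set $V$ is a nondecreasing function $X:\{0,1\}^V\to\mathbb Z$. The players claim the vertices in turn, and the final score is $X(x)$, where $x_v=1$ if Left owns $v$. As in~\cite{B}, $Ls(X)$ and $Rs(X)$ are the optimal scores when Left, resp.\ Right, starts. An extra vertex never harms its owner, so strategy stealing gives $Ls(X)\ge Rs(X)$.

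We write $X^v$ and $X_v$ for the games on $V\setminus\{v\}$ obtained by setting $x_v=1$ and $x_v=0$. The {\em dual} of $X$ is the game $-X(1-x)$, in which the players exchange roles.

A {\em board} is a graph with weights $w(v)\in\mathbb N$ whose edges are blue or red. It defines the game
$$\sum_v w(v)x_v+\sum_{uv\text{ blue}}x_ux_v+\sum_{uv\text{ red}}(x_u\vee x_v),$$
where $x\vee y=x+y-xy$. Thus \mbinc{} is the case of blue edges and zero weights. Up to an additive constant, the dual of a board is obtained by exchanging the two colors.

\subsection{Chilled values}

We use the standard theory of short normal-play games~\cite[Chapter II]{S}. Write $G\lhd H$ for $G\not\ge H$. We need the following facts.
\begin{itemize}
\item $G\le H$ if and only if $G^L\lhd H$ and $G\lhd H^R$ for all options $G^L$ and $H^R$. In particular, $G^L\lhd G\lhd G^R$.
\item (Simplicity.) If some number $z$ satisfies $G^L\lhd z\lhd G^R$ for all options, then $G$ equals the simplest such number.
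\item (Translation.) If $z$ is a number and $G$ is not equal to a number, then $G+z=\{G^L+z\mid G^R+z\}$.
\item The game $*=\{0\mid0\}$ is incomparable with $0$, is smaller than every positive number, and satisfies $*+*=0$.
\end{itemize}

For $t\in\{1,\frac14\}$, let $f_t(X)=tX$ if $V=\emptyset$, and otherwise
$$f_t(X)=\{\,f_t(X^v)-t\ \mid\ f_t(X_v)+t\,\}_{v\in V}.$$
We put $f=f_1$ and $F=f_{1/4}$. The map $f$ is chilling, and $F$ is modeled on Norton multiplication by $\frac14$~\cite[Chapter 8]{WW}. The next lemma is in essence classical.

\begin{lemma}\label{chill}
Let $X,Y$ be games and $k$ an integer.
\begin{enumerate}
\item[(a)] $f_t(X)\ge kt$ if and only if $Rs(X)\ge k$, and $f_t(X)\le kt$ if and only if $Ls(X)\le k$.
\item[(b)] If $X$ and $Y$ have disjoint vertex sets, then $f_t(X+Y)=f_t(X)+f_t(Y)$.
\item[(c)] If $X$ and $Y$ have the same vertex set and $X\le Y$ pointwise, then $f_t(X)\le f_t(Y)$.
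\item[(d)] $f_t(X_v)\le f_t(X)$ for every vertex $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of vertices, the case of no vertex being clear.

(a) As $kt=\{(k-1)t\mid(k+1)t\}$, we have $f_t(X)\ge kt$ if and only if no Right option of $f_t(X)$ is at most $kt$, and $f_t(X)\not\le(k-1)t$. By induction, the first condition means $Rs(X)\ge k$. It implies $Ls(X)\ge k$, so some Left option is at least $(k-1)t$, and the second condition follows. The other equivalence is dual.

(b) If both games have a vertex, the two sides have the same options by induction. So let $Y$ be a constant $k$. By induction, the options of $f_t(X+k)$ are those of $f_t(X)$ shifted by $kt$. If $f_t(X)$ is not a number, apply translation. If $f_t(X)=jt$ with $j\in\mathbb Z$, then $Ls(X)=Rs(X)=j$, and (a) gives $f_t(X+k)=(j+k)t$. Otherwise, the numbers that fit between the options of $f_t(X)$ form an interval containing no multiple of $t$. Its simplest element is the one with least denominator, and the shift preserves these denominators.

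(c) Compare the options one by one.

(d) We have $X_v+0\cdot x_v\le X$, and a single vertex of weight $0$ has value $\{-t\mid t\}=0$. Apply (b) and (c).
\end{proof}

Note also that a single vertex of weight $1$ has value $\{0\mid t\}=t/2$, and that duality changes the sign of $f_t$.

\section{Complexity with large weights}\label{weighted}

We reduce from \textsc{3-QBF}, which is \PS-complete~\cite{SM}. Ordering the moves by decreasing weights is an idea of~\cite[Section 5.1]{B}. To keep the components small, we encode parity constraints by groups of vertices of equal weight.

\begin{lemma}\label{source}
Fix the first player. From an instance $\Phi$ of \textsc{3-QBF} one can compute in polynomial time a disjoint union of blue paths of order at most $3$, with a partition of its vertices into levels $V_1,\dots,V_N$, that has the following property. Give weight $\omega_i$ to the vertices of $V_i$, where $\omega_i\ge\omega_{i+1}+2$ for all $i<N$. Then one can compute in polynomial time an integer $s$ such that $\Phi$ is true if and only if the score is at least $s$.
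\end{lemma}

\begin{proof}
We first turn $\Phi$ into a quantified system of equations over $\mathbb F_2$. Discard unused variables. If a variable $z$ has $j$ occurrences, replace them by new variables $z_1,\dots,z_j$, and add the equations $z=z_1$, $z_1=z_2$, \dots, $z_j=z$. For each clause $a\vee b\vee c$, take a new variable $d$ and add
$$a+b=1,\quad a+d=1,\quad b+d=1,\qquad c+d=0,\quad c=1,\quad d=0,$$
where a literal $\neg z_i$ is read as $z_i+1$. At most two of the first three equations hold, and two hold exactly when $a,b,d$ are not all equal. At most two of the last three hold, and two hold exactly when $(c,d)\ne(0,1)$. Hence some choice of $d$ satisfies four equations if and only if the clause is true.

Quantify the new variables existentially, after all the others. Let $k$ be the number of copy equations plus four times the number of clauses. Then $\Phi$ is true if and only if the existential player can force at least $k$ equations to hold. Every variable occurs in two or four equations.

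For each variable $z$, create a level $\{v_z,\bar v_z\}$. For each equation $e$, create a level with one vertex $u_{z,e}$ for each variable $z$ of $e$. For each $z$, join half of the vertices $u_{z,e}$ to $v_z$ and the other half to $\bar v_z$. List the variable levels in the order of quantification, and then the equation levels. Some levels consisting of one isolated vertex will be inserted below.

If $v$ lies in an earlier level than $u$, then $w(v)\ge w(u)+\deg(u)$. So replacing $u$ by $v$ in Left's final set never lowers the score. By exchanging the names of $u$ and $v$ in the rest of the play, claiming $v$ is at least as good as claiming $u$, for either player. We may therefore assume that the levels are played in order. The total weight collected by Left is then a known constant. Moreover, by inserting isolated vertices we can decide who opens each level.

Let Left open the levels of the existential variables, and Right those of the universal ones. Set $z=1$ when Left gets $v_z$. After the variable levels, let $b_e$ be the number of vertices in the level of $e$ whose neighbor belongs to Left. The equation $e$ holds exactly when $b_e$ has a prescribed parity. If this parity is odd, let Left open the level; she gets $\lceil b_e/2\rceil$ edges there. Otherwise, let Right open it; Left gets $\lfloor b_e/2\rfloor$ edges. In both cases she gets $b_e/2$ plus a known constant, plus $\frac12$ if $e$ holds.

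Finally, $\sum_e b_e$ is constant, because $v_z$ and $\bar v_z$ have the same degree. The score is thus a known constant $C$ plus half the number of satisfied equations. Take $s=\lceil C+k/2\rceil$.
\end{proof}

Membership in \PS{} is proved in~\cite{B}, so only hardness is at issue in Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
We use~\cite[Lemma 15]{B}: if two free vertices have the same neighborhood, then giving one to each player changes neither $Ls$ nor $Rs$.

In Lemma~\ref{source}, choose weights in $O(N)$ such that every variable level is at least twice as heavy as every equation level. For each vertex $u=u_{z,e}$, with neighbor $v$, add $2w(u)$ vertices adjacent to both $u$ and $v$. Then add leaves until each original vertex $v$ has exactly $2w(v)$ new neighbors, and erase the weights. Sharing out the new vertices in pairs restores the weighted game.

Each component has a universal vertex whose removal leaves a disjoint union of stars and isolated vertices. So the graph is a cograph of treedepth at most $3$.
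\end{proof}

\section{Paths and rescaling}\label{paths}

\subsection{Values of short paths}

In this section, the {\em value} of a position is its image by $f$, {\bf counted in quarters of a point}. Thus the tax is $4$, and $4*$ stands for the game $1+*$.

Consider a blue path with $m$ free vertices of weight $0$ between two claimed vertices. Call its value $p_m$, $q_m$ or $r_m$ according as Left owns none, one or both of the claimed vertices. Then $p_0=q_0=0$ and $r_0=4$. By Lemma~\ref{chill}(b), with $i,j$ ranging over $i+j=m-1$,
$$p_m=\{q_i+q_j-4\mid p_i+p_j+4\},\qquad q_m=\{r_i+q_j-4\mid q_i+p_j+4\},$$
$$r_m=\{r_i+r_j-4\mid q_i+q_j+4\}.$$
Table~\ref{values} gives the best option of each player and the resulting value. Simplicity refers to the actual numbers: for instance $r_3=\{4\mid7\}=6$ because $\{1\mid\frac74\}=\frac32$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|l|l|}
\hline
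$m$&$p_m$&$q_m$&$r_m$\\ \hline
1&$\{-4\mid4\}=0$&$\{0\mid4\}=2$&$\{4\mid4\}=4*$\\
2&$\{-2\mid4\}=0$&$\{2\mid4\}=3$&$\{4*\mid6\}=4$\\
3&$\{0\mid4\}=2$&$\{3\mid4\}=3.5$&$\{4\mid7\}=6$\\
4&$\{1\mid4\}=2$&$\{3.5\mid6\}=4$&$\{6\mid7.5\}=7$\\
5&$\{2\mid4\}=3$&$\{4\mid6\}=5$&$\{7\mid8\}=7.5$\\
6&$\{2.5\mid6\}=4$&$\{5\mid7\}=6$&$\{7.5\mid9\}=8$\\
7&$\{3\mid6\}=4$&$\{6\mid8\}=7$&$\{8\mid10\}=9$\\ \hline
\end{tabular}
\caption{Values of short paths, in quarters of a point.}\label{values}
\end{table}

Put $\lceil4*\rceil=5$ and $\lfloor4*\rfloor=3$. The table shows that each entry $c$ has the following properties.
\begin{enumerate}
\item[(P1)] All Left options are at most $\lceil c\rceil-1$, except for $q_4$, $r_2$ and $r_6$.
\item[(P2)] All Right options are at least $\lfloor c\rfloor+1$, except for $r_4$. There, only the moves at the two ends fail, since the others give $q_1+q_2+4=9$.
\end{enumerate}

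\subsection{Networks}

We now attach paths to distinguished vertices, called {\em terminals}. Let $a_1\dots a_m$ be a blue path of {\em inner} vertices of weight $0$, with $a_1$ joined to a terminal $u$. This piece is the {\em hair} $A_m$. If $a_m$ also has a blue edge to a vertex claimed by Left, it is the hair $B_m$. If instead $a_m$ is joined to a second terminal $v$, it is the {\em link} $L_m$. We write $x=x_u$ and $y=x_v$.

The edges to the terminals, or {\em attachments}, may be red. Since $x\vee a=x+(1-x)a$, a red attachment amounts to one more unit of weight on $u$, together with a blue attachment that sees $1-x$ in place of $x$. Accordingly, the {\em input} at $u$ is $\xi=x$ for a blue attachment and $\xi=1-x$ for a red one. The input $\eta$ at $v$ is defined likewise. Leaving the extra weights aside, the values once the terminals are claimed are
$$A_m=(p_m,q_m),\qquad B_m=(q_m,r_m),\qquad L_m=(p_m,q_m,q_m,r_m),$$
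listed for $\xi=0,1$ and for $(\xi,\eta)=(0,0),(1,0),(0,1),(1,1)$.

The {\em contribution} of a piece is this value plus the term $4x$ or $4y$ for each red attachment. Table~\ref{pieces} lists the pieces used in our constructions. The term $xy$ or $x\vee y$ shown there is the {\em edge term} of the link; that of $L_6$ is $0$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
piece&red attachments&contribution\\ \hline
$L_4$&none&$2+2x+2y+xy$\\
$L_6$&none&$4+2x+2y$\\
$L_7$&none&$4+2x+2y+(x\vee y)$\\
$L_7$&at $u$&$7+x+2y+xy$\\
$L_7$&at $u$ and $v$&$9+x+y+(x\vee y)$\\
$A_1$, $A_4$, $A_5$&none&$2x$, \ $2+2x$, \ $3+2x$\\
$A_2$&none&$3x$\\
$A_2$&at $u$&$3+x$\\
isolated blue path of order 5&&$3$\\ \hline
\end{tabular}
\caption{The pieces of a network.}\label{pieces}
\end{table}

Exchanging the colors on all $\mu$ edges of a piece, attachments included, gives a {\em dual piece}. The contribution $c(x,y)$ becomes $4\mu-c(1-x,1-y)$. In Table~\ref{pieces}, this keeps the displayed coefficients of $x$ and $y$, and exchanges the edge terms $xy$ and $x\vee y$.

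A {\em network} is a board made of a set $T$ of weighted terminals, and of pieces from Table~\ref{pieces} or their duals, with disjoint inner vertices. Its {\em reduced function} on $\{0,1\}^T$ is
$$h=\sum_{u\in T}\bigl(4w(u)x_u+3-6x_u\bigr)+\text{the sum of the contributions}.$$
The term $3-6x_u$ charges three quarters of a point to whoever claims $u$.

\begin{theorem}[Rescaling]\label{rescale}
Let $X$ be a network with reduced function $h$. Suppose that $h$ minus the sum of the edge terms is nondecreasing. Then $f(X)=F(h)$. Consequently,
$$Ls(X)=\left\lceil\frac{Ls(h)}4\right\rceil\qquad\text{and}\qquad Rs(X)=\left\lfloor\frac{Rs(h)}4\right\rfloor.$$
\end{theorem}

The point is to show that playing inside a piece, before its terminals are claimed, brings no advantage. We first describe how each player answers such a move.

\subsection{Replies inside a piece}

After some moves, a piece breaks into hairs and a {\em detached part}, which has no free terminal and includes the points already scored. We allow the empty hairs $A_0=(0,0)$ and $B_0=(0,4)$. The {\em upper} (resp.\ {\em lower}) {\em estimate} of a link, a hair or a detached part is its value rounded up (resp.\ down) to an integer, for each input. The estimate of a broken piece is the sum of the estimates of its parts.

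Suppose that Left claims an inner vertex of a piece with a free terminal. Her move is {\em answered} if one of the following holds for the upper estimate of the piece.
\begin{enumerate}
\item[(R1)] It has increased by at most $3$.
\item[(R2)] Right can claim an inner vertex so that, after both moves, it has not increased.
\item[(R3)] Right can claim a terminal $u$ of the piece so that it exceeds its former value at $x=0$ by at most $3$.
\item[(R4)] The piece is a link with edge term $x\vee y$, where possibly $y=0$ is already fixed. Right can claim $u$ so that it exceeds its former value at $x=0$ by at most $3.5-y$. In this case only, the detached part is estimated by an upper bound in $\mathbb Z+\frac12$.
\end{enumerate}
A move of Right is answered under the dual conditions (L1)--(L4) on lower estimates. In particular, (L4) concerns the edge term $xy$, possibly with $y=1$ fixed, and allows a drop of $3.5-(1-y)$ from the former value at $x=1$.

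\begin{lemma}\label{right}
Consider the links of Table~\ref{pieces} and the hairs $A_m,B_m$ with $m\le7$, excluding $A_4$, $B_2$ and $B_6$ with a red attachment. Every move of Left in such a piece is answered. The answers, and all moves on terminals, create only hairs from this family.
\end{lemma}

\begin{proof}
Claiming a terminal of $L_m$ creates $A_m$ or $B_m$, and the attachment is blue unless $m=7$.

In a hair, Right claims the terminal. This gives (R3) by (P1), unless the relevant entry is $q_4$, $r_2$ or $r_6$. In our family, this happens only for $B_4=(4,7)$ with a blue attachment. There, (R3) still works against $a_1$ and $a_2$, as $r_3=q_1+r_2=6\le7$. Against $a_3$, Right claims $a_4$ and leaves $B_2=(3,4)$. Against $a_4$, he claims $a_3$ and leaves $4+A_2=(4,7)$. Both replies satisfy (R2).

In a link, we may assume by reversing it that Left claims $a_i$ with $i\le\lceil m/2\rceil$. The former estimates are $L_4=(2,4,4,7)$, $L_6=(4,6,6,8)$ and $L_7=(4,7,7,9)$. Right replies as follows; the pairs are indexed by $\eta$.
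\begin{center}
\begin{tabular}{|c|l|c|l|c|}
\hline
link&Left&Right&new upper estimate&rule\\ \hline
$L_4$&$a_1$&$a_2$&$B_0(\xi)+A_2(\eta)$: $(0,4,3,7)$&R2\\
&$a_2$&$u$&$q_1+B_2(\eta)$: $(5,6)$&R3\\ \hline
$L_6$&$a_1$&$u$&$B_5(\eta)$: $(5,8)$&R3\\
&$a_2$&$u$&$q_1+B_4(\eta)$: $(6,9)$&R3\\
&$a_3$&$u$&$q_2+B_3(\eta)$: $(7,9)$&R3\\ \hline
$L_7$&$a_1$&$a_2$&$B_0(\xi)+A_5(\eta)$: $(3,7,5,9)$&R2\\
&$a_3$&$a_2$&$A_1(\xi)+B_4(\eta)$: $(4,6,7,9)$&R2\\
&$a_4$&$a_3$&$A_2(\xi)+B_3(\eta)$: $(4,7,6,9)$&R2\\
&$a_2$, blue at $u$&$u$&$q_1+B_5(\eta)$: $(7,10)$&R3\\
&$a_2$, red at $u$ only&$a_3$&$B_1(\xi)+A_4(\eta)$: $(4,7,6,9)$&R2\\
&$a_2$, red at $u$ and $v$&$u$&$r_1+B_5(\eta)$: $(9.5,12.5)$&R4\\ \hline
\end{tabular}
\end{center}
In the last row we bound $r_1=4*$ by $4.5$. Here $\xi=1$ and $y=1-\eta$, so (R4) allows $7+2\eta+3.5-y=9.5+3\eta$, as needed. The hairs $B_2$ and $A_4$ in the table have blue attachments.
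\end{proof}

\begin{lemma}\label{left}
Consider the links of Table~\ref{pieces}, the hairs obtained from them by claiming one terminal, and the hairs $A_m$ with $m\le7$. Every move of Right in such a piece is answered, and the answers create only hairs from this family.
\end{lemma}

\begin{proof}
In a hair, Left claims the terminal. This gives (L3) by (P2), unless the hair is $B_4$ and Right has claimed one of its ends. This hair is the link $L_4$ with $y=1$. Left's reply leaves the value $q_3=3.5=7-3.5$, so (L4) holds.

In a link $L_m$, the move $a_i$ leaves $A_{i-1}(\xi)+A_{m-i}(\eta)$. If neither hair is $A_3$, there is no rounding, and (P2) gives (L1). Up to symmetry, three cases remain.
\begin{itemize}
\item In $L_6$, the move $a_3$ leaves the lower estimate $(2,5,3,6)\ge(1,3,3,5)$, so (L1) holds.
\item In $L_7$, the move $a_4$ leaves $(4,5,5,6)\ge(1,4,4,6)$, so (L1) holds.
\item In $L_4$, Left answers $a_4$ by claiming $u$. This leaves a detached part of value $q_3=3.5$. Rule (L4) requires at least $(4+3y)-3.5+(1-y)=1.5+2y$, which holds.\qedhere
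\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{rescale}}

The hypothesis is invariant under duality, so it suffices to prove $f(X)\le F(h)$. The formulas for the scores then follow from Lemma~\ref{chill}(a).

Right answers Left's inner moves by Lemma~\ref{right} in the pieces of Table~\ref{pieces}, and by the dual of Lemma~\ref{left} in the dual pieces. Call a position {\em regular} if it arises from $X$ by a sequence of the following operations: either player claims a terminal; Left claims an inner vertex of a link or hair, and Right makes the prescribed reply, if there is one; a detached part is deleted. By the two lemmas, every move of Left in a link or hair of a regular position is answered.

For a regular position $Y$, define a function $E_Y$ of its free terminals as the sum of:
\begin{itemize}
\item four times the weight of Left's terminals, including the units due to red attachments;
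\item the terms $3-6x_u$ of the free terminals;
\item the upper estimates of its links, hairs and detached parts.
\end{itemize}
Let $e_Y$ be the sum of the edge terms of the links with no claimed inner vertex, with the values of the claimed terminals substituted. Since $E_X=h$, it is enough to prove the following.

\medskip\noindent\underline{Claim:} Let $Y$ be regular, and let $g$ be an integer function of its free terminals such that $E_Y\le g$ and $g-e_Y$ is nondecreasing. Then $f(Y)\le F(g)$.

\medskip\noindent\underline{Proof:} We use induction on the number of free vertices. The claim is clear if there is none. Note that the condition on $g-e_Y$ survives fixing a terminal, adding a constant to $g$, and dropping a term of $e_Y$.

Suppose that a detached part has a free vertex, and let $z$ be its upper estimate. Deleting it and using Lemma~\ref{chill}(b) gives $f(Y)\le F(g-z)+z/4=F(g)$. So assume that there is no such part. Then $Y$ has a free terminal, and we compare options.

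If a terminal $u$ is claimed, its term $3-6x_u$ disappears and the other terms are merely restricted. Hence $E_{Y_u}\le g_u-3$ and $E_{Y^u}\le g^u+3$. By induction,
$$f(Y)\lhd f(Y_u)+1\le F(g_u)+\tfrac14,\qquad f(Y^u)-1\le F(g^u)-\tfrac14\lhd F(g).$$
This settles all Right options of $F(g)$, and the Left options of $f(Y)$ at terminals. It remains to show that $f(Y^a)-1\lhd F(g)$ for each inner vertex $a$.

Under (R1), induction gives $f(Y^a)-1\le F(g+3)-1<F(g)$. In the other cases, let $Y'$ be the position after Right's reply. Then $f(Y')$ equals a Right option of $f(Y^a)-1$, so it suffices to show that $f(Y')\le F(g)$.

Under (R2), we have $E_{Y'}\le g$ and induction applies.

Under (R3), the estimate of the piece gains at most $3$, while the term $3-6x_u=3$ disappears. So $E_{Y'}\le g_u$, and $f(Y')\le F(g_u)\le F(g)$ by Lemma~\ref{chill}(d).

Under (R4), write $g=g'+(x\vee y)$, where $g'$ minus the other edge terms is nondecreasing. Let $z+\frac12$ be the bound used for the new detached part, and let $Y''$ be $Y'$ without this part. The same count gives $E_{Y''}+z\le g_u-y=g'_u$. By induction,
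$$f(Y')\le F(g'_u-z)+\tfrac z4+\tfrac18=F(g'_u)+\tfrac18=F(g'_u+x)\le F(g).$$
The second equality holds because a single vertex of weight $1$ has image $\frac18$ under $F$. The last inequality holds because $g'_u+x\le g'+(x\vee y)$ pointwise. This proves the claim and the theorem.\hfill$\blacksquare$

\section{Complexity on trees of bounded degree}\label{trees}

We use Theorem~\ref{rescale} in the following form.

\begin{corollary}\label{reduce}
Let $H$ be a board and $s$ an integer. Let $X$ be a network with terminal set $V(H)$, whose nonzero edge terms are the terms of the edges of $H$, and whose reduced function is $H+\gamma$ for an integer $\gamma$.
\begin{itemize}
\item If $\gamma+s\equiv1\pmod4$, then $Ls(H)\ge s$ if and only if $Ls(X)\ge(\gamma+s+3)/4$.
\item If $\gamma+s\equiv0\pmod4$, then $Rs(H)\ge s$ if and only if $Rs(X)\ge(\gamma+s)/4$.
\end{itemize}
\end{corollary}

\begin{proof}
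The reduced function minus the edge terms is $\gamma$ plus the weight terms of $H$, which is nondecreasing. Apply Theorem~\ref{rescale}.
\end{proof}

Such a network therefore gives a reduction as soon as we can choose $\gamma$ modulo $4$.

\subsection{Shrinking the weights}

Call a board {\em linear} if its graph is a disjoint union of paths. An {\em instance} is a board with a target score; the first player is fixed throughout.

\begin{lemma}\label{shrink}
Consider an instance on a linear board $H$ of order $n$ in which no weight is congruent to $3$ modulo $4$. One can compute in polynomial time an equivalent instance on a linear board of order at most $23n$. In it, each vertex $v$ of $H$ has weight $\lfloor w(v)/4\rfloor+1$, and all other vertices have weight $0$.
\end{lemma}

\begin{proof}
Make each vertex $v$ a terminal of weight $w'(v)=\lfloor w(v)/4\rfloor+1$. Give it two {\em sides}: one for each incident edge, the others being unused. Label the sides with numbers in $\{1,2\}$ whose sum is $2+(w(v)\bmod4)$.

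Replace each edge, whose sides have labels $i$ and $j$, by a link $L_7$ with a red attachment at each side labeled $1$, or by the dual of this link. One of the two has the same edge term as the edge. Its contribution is this term plus $ix+jy$ plus a constant. On an unused side, put a hair $A_1$ if the label is $2$, and a hair $A_2$ with a red attachment if the label is $1$.

Apart from the edge terms, the coefficient of $x_v$ in the reduced function is
$$4w'(v)-6+2+(w(v)\bmod4)=w(v).$$
So the reduced function is $H+\gamma$. An isolated blue path of order $5$ adds $3$ to $\gamma$, so at most three of them give the residue required by Corollary~\ref{reduce}. The resulting board is linear and has at most $8n+15$ vertices.
\end{proof}

\begin{theorem}\label{small}
Whoever starts, deciding whether the score of a linear board reaches a given target is \PS-hard when all weights are in $\{0,1\}$, and also when all weights are in $\{0,2\}$.
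\end{theorem}

\begin{proof}
Let $S_1=\{2\}$ and $S_{k+1}=\{4w-4,\,4w-2: w\in S_k\}$. Then $S_k$ consists of $2^{k-1}$ positive even integers smaller than $4^k$. In Lemma~\ref{source}, we may thus take the weights from $S_k$, with $k=\lceil\log_2N\rceil+1$.

The map $w\mapsto\lfloor w/4\rfloor+1$ sends $S_{j+1}$ to $S_j$, and sends $0$, $1$ and $2$ to $1$. Hence Lemma~\ref{shrink} can be applied $k$ times in a row, after which all weights are in $\{0,1\}$. The order is multiplied by at most $23^k=O(N^5)$, so the whole reduction is polynomial.

For the second statement, now add $4$ to every weight. The number of vertices claimed by Left is fixed, so this shifts the score by a known amount. The weights are then $4$ and $5$, and one more application of Lemma~\ref{shrink} gives weights in $\{0,2\}$.
\end{proof}

\subsection{Lobsters and caterpillars}

\begin{proof}[Proof of Theorem~\ref{main}(i) and (ii)]
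Let $H$ be a linear board given by Theorem~\ref{small}. Order its vertices $v_1,\dots,v_n$ so that each edge joins consecutive vertices, and make them terminals of weight $0$. We add the following pieces, all of whose edges are blue.
\begin{itemize}
\item Join $v_i$ to $v_{i+1}$ by $L_4$ if $v_iv_{i+1}$ is a blue edge, by $L_7$ if it is a red edge, and by $L_6$ if it is not an edge.
\item Attach one {\em end hair}, chosen among $A_1$, $A_4$ and $A_5$, to each of $v_1$ and $v_n$.
\item Attach to each $v_i$ one hair $A_1$ if its weight in $H$ is $0$, one hair $A_2$ if it is $1$, and two hairs $A_1$ if it is $2$.
\end{itemize}
By Table~\ref{pieces}, the edge terms are those of $H$. Apart from them, the first two items give each terminal the coefficient $2+2$, and the third gives $2+w(v_i)$. With the term $3-6x_{v_i}$, the coefficient is $w(v_i)$. So the reduced function is $H+\gamma$. The constants of the two end hairs can add up to $0$, $5$, $2$ or $3$, which covers all residues modulo $4$. Corollary~\ref{reduce} therefore gives an equivalent instance.

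This instance has only blue edges and zero weights, so it is an instance of \mbinc. The terminals, links and end hairs form a single path. If the weights of $H$ are in $\{0,1\}$, each terminal carries one further path of order $1$ or $2$, and the graph is a lobster of maximum degree $3$. If they are in $\{0,2\}$, each terminal carries one or two further leaves, and the graph is a caterpillar of maximum degree at most $4$.
\end{proof}

\section{Perspectives}

\begin{itemize}
\item Consider the trees of maximum degree at most $\Delta$ whose vertices are within distance $d$ of a path. The score is computable in polynomial time if $\Delta\le2$ or $d=0$, by~\cite{B}. Theorem~\ref{main} gives \PS-completeness in every other case except $(\Delta,d)=(3,1)$. We leave this case, that of subcubic caterpillars, open.
\item Our reductions need the exact score, since each rescaling divides differences of scores by $4$. How well can the score be approximated on graphs of bounded degree?
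\end{itemize}

\end{document}
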